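\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Card}{Card}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{On a short proof of the group theoretic\\ Morse--Hedlund theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morse and Hedlund showed that an aperiodic infinite word has at least $n+1$ factors of length $n$, with equality for all $n$ precisely when the word is Sturmian. Charlier, Puzynina and Zamboni extended this to factors counted modulo permutation groups $G_n\subseteq S_n$. If $G_n$ has $\epsilon(G_n)$ orbits on the positions, then an aperiodic word has at least $\epsilon(G_n)+1$ classes of factors of length $n$, and equality for all $n$ forces the word to be Sturmian. Conversely, if the $G_n$ are Abelian, then each Sturmian word attains the bound for suitable isomorphic copies of the $G_n$. We give a short, self-contained proof of all three assertions. The first two come from one dimension count, and the third from placing the positions on a circle. No prior theory of Sturmian words is used, not even the Morse--Hedlund theorem.
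\end{abstract}

\section{Introduction}

By a theorem of Morse and Hedlund \cite{MH38,MH40}, an infinite word over a finite alphabet which is aperiodic (not ultimately periodic) has at least $n+1$ factors of every length $n$. The words attaining this bound for all $n$ are the aperiodic balanced binary words, known as Sturmian words; see also \cite{CH} and \cite[Chapter 2]{Lo}.

The theorem has analogues for many other ways of counting factors, among them Abelian complexity \cite{CH,RSZ} and cyclic complexity \cite{CFSZ}. Charlier, Puzynina and Zamboni \cite{CPZ} brought these two and factor complexity into one framework, in which factors of length $n$ are counted up to a group $G_n$ of permutations of their positions. They proved a lower bound for the resulting complexity, showed that only Sturmian words can attain it at all lengths, and obtained a converse for Abelian groups (Theorems~\ref{T1} and~\ref{T2} below). More recently, Launer, Puzynina and Voloshinova \cite{LPV} determined which values this complexity can take on a Sturmian word, using the lexicographic array of its factors.

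The only proof of Theorems~\ref{T1} and~\ref{T2} known to us is that of \cite{CPZ}, which we cite in its arXiv version. There the bound is obtained by successively refining an equivalence relation. The equality case is settled by comparing the given word with an auxiliary Sturmian word, using special factors and closure under reversal. The converse needs a second refinement argument and the construction of a discrete $3$-interval exchange. That construction rests on four quoted results about periods of central words, $abc$-permutations and Christoffel arrays.

In this note we replace these arguments by two observations. First, summing the letters of a factor over each of the $k$ orbits of $G_n$ gives a point of $\R^k$, and for an aperiodic word these points do not lie in a hyperplane. So there are at least $k+1$ of them, and in case of equality they are affinely independent. An unbalanced word, however, produces a parallelogram among them at some length. Second, if position $i$ is placed at the point $i\alpha$ of the circle $\R/\Z$, for a suitable $\alpha$, then the $1$'s of each Sturmian factor of length $n$ are the positions lying in an arc. Moving each position to its neighbour on the circle therefore identifies all factors having the same number of $1$'s.

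Several ingredients are borrowed. Kari and Szabados \cite{KS} pass from low complexity to a linear relation in their work on Nivat's conjecture. O'Bryant \cite{OB} studied the simplex formed by the factors of a Sturmian word together with the permutation ordering the fractional parts of $\alpha,2\alpha,\ldots,n\alpha$. Counting factors or Abelian classes by cutting the circle is standard \cite{AB,F+}, and the reduction to a product of cycles on consecutive intervals is taken from \cite{CPZ}. Our three auxiliary statements are classical in substance. We credit them where they appear and prove them in full, so that the only theorem we quote is the structure theorem for finite Abelian groups.

\section{Main Results}

Let $\A$ be a finite alphabet and $x=x_0x_1x_2\cdots\in\A^\N$. We write $\Fact_x(n)$ for the set of factors of $x$ of length $n$. For a finite word $u$, we write $|u|$ for its length and $|u|_a$ for the number of occurrences in it of the letter $a$. A word $x\in\{0,1\}^\N$ is \emph{balanced} if $|u|_1-|v|_1\leq 1$ for all factors $u,v$ of the same length. An infinite word is \emph{Sturmian} if it is aperiodic, binary and balanced.

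A subgroup $G$ of the symmetric group $S_n$ acts on words $u=u_1\cdots u_n$ by $(g*u)_i=u_{g^{-1}(i)}$. We write $u\sim_G v$ if $v=g*u$ for some $g\in G$, and we let $\epsilon(G)$ be the number of orbits of $G$ on $\{1,\ldots,n\}$. For a sequence $\omega=(G_n)_{n\geq1}$ of subgroups $G_n\subseteq S_n$, put
\[
p_{\omega,x}(n)=\Card\bigl(\Fact_x(n)/\!\sim_{G_n}\bigr).
\]
The following are Theorems 1 and 2 of \cite{CPZ}.

\begin{thm}\label{T1}
Let $x\in\A^\N$ be aperiodic and let $\omega=(G_n)_{n\geq1}$ be any sequence of subgroups $G_n\subseteq S_n$. Then $p_{\omega,x}(n)\geq\epsilon(G_n)+1$ for all $n\geq 1$. If equality holds for all $n\geq1$, then $x$ is Sturmian.
\end{thm}

\begin{thm}\label{T2}
Let $x$ be Sturmian and let $(G_n)_{n\geq1}$ be any sequence of Abelian subgroups $G_n\subseteq S_n$. Then there is a sequence $\omega'=(G'_n)_{n\geq1}$ of subgroups $G'_n\subseteq S_n$ such that $G'_n\cong G_n$ and $p_{\omega',x}(n)=\epsilon(G'_n)+1$ for all $n\geq1$.
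\end{thm}

\begin{remark}
When all the $G_n$ are trivial, the two statements give the Morse--Hedlund theorem. Since our arguments do not use that theorem, they include a proof of it.
\end{remark}

A factor $u$ of $x$ is \emph{right special} if $ua$ and $ub$ are factors of $x$ for two different letters $a,b$. An aperiodic word has a right special factor of every length $m\geq0$. Indeed, otherwise each factor of length $m$ determines the letter following it, and as some factor of length $m$ occurs twice, the word is ultimately periodic.

\begin{proof}[Proof of Theorem~\ref{T1}]
Regard the letters as distinct real numbers. Fix $n$, let $E_1,\ldots,E_k$ be the orbits of $G_n$ on $\{1,\ldots,n\}$, and set
\[
\Phi(u)=\Bigl(\sum_{i\in E_1}u_i,\ \ldots,\ \sum_{i\in E_k}u_i\Bigr)\in\R^k,
\qquad P_n=\Phi(\Fact_x(n)).
\]
The set $P_n$ lies in no affine hyperplane of $\R^k$. Otherwise all $u\in\Fact_x(n)$ would satisfy one equation $c_1u_1+\cdots+c_mu_m=c$, with $1\leq m\leq n$ and $c_m\neq0$, and $x$ would have no right special factor of length $m-1$. Since $\Phi$ is constant on $\sim_{G_n}$-classes, it follows that
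\[
p_{\omega,x}(n)\geq\Card(P_n)\geq k+1=\epsilon(G_n)+1,
\]
and that $P_n$ is affinely independent whenever $p_{\omega,x}(n)=k+1$.

For the second assertion we need a form of the classical fact that words with $n+1$ factors of each length $n$ are balanced. The first step of its proof goes back to \cite{CH} (see \cite[Section 2.1]{Lo}), and the use of a longest right special prefix follows the proof of \cite[Lemma 2]{CPZ}.

\begin{lemma}\label{square}
If $x\in\{0,1\}^\N$ is aperiodic and not balanced, then there is a word $z$ such that $0z0$, $0z1$, $1z0$ and $1z1$ are all factors of $x$.
\end{lemma}

\begin{proof}
Take factors $U,V$ with $|V|_1-|U|_1\geq2$ whose common length $m$ is minimal, and put $d_i=\sum_{l\leq i}(V_l-U_l)$. For $0<i<m$, minimality gives $d_i\leq1$ and $d_m-d_i\leq1$, whence $d_i=1$ and $d_m=2$. Thus $U=0u0$ and $V=1u1$ for some word $u$, which is right special.

If $0u$ and $1u$ are both right special, take $z=u$. If not, we may assume by symmetry that $1u$ is not right special. Let $w$ be the longest right special prefix of $1u$, possibly empty; then $|w|\leq|u|$. The letter following the prefix $w$ in $1u$ is $1$. For otherwise $w=1v$ with $v0$ a prefix of $u$, and the factors $0v0$ and $w1=1v1$ contradict the minimality of $m$. By the maximality of $w$, every occurrence of $w1$ in $x$ therefore extends to an occurrence of $1u1$.

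If $w$ were a suffix of $u$, each occurrence of $1u1$ would end in $w1$, and so would be followed by an overlapping occurrence of $1u1$ at the fixed distance $|u|+1-|w|>0$. This would make $x$ ultimately periodic. Hence $w$ is not a suffix of $u$, and these two right special factors end, in some order, in $0z$ and $1z$, where $z$ is their longest common suffix. So $0z$ and $1z$ are both right special.
\end{proof}

Suppose now that $p_{\omega,x}(n)=\epsilon(G_n)+1$ for all $n$. The case $n=1$ shows that exactly two letters occur in $x$, and we take them to be $0$ and $1$. If $x$ is not balanced, let $z$ be as in Lemma~\ref{square} and let $n=|z|+2$. As $\Phi$ is linear,
\[
\Phi(0z0)=\Phi(0z1)+\Phi(1z0)-\Phi(1z1).
\]
Each of the three points on the right has a larger coordinate sum than $\Phi(0z0)$. Thus $\Phi(0z0)$ is an affine combination of other points of $P_n$, contrary to affine independence. So $x$ is balanced, and hence Sturmian.
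\end{proof}

Two facts prepare the proof of Theorem~\ref{T2}. The first is the known bound on the degree of an Abelian permutation group, which \cite{CPZ} quotes from \cite{Ho}.

\begin{proposition}\label{degree}
Every Abelian subgroup $G$ of $S_n$ is isomorphic to a product $\Z/m_1\Z\times\cdots\times\Z/m_k\Z$ with all $m_j\geq1$ and $m_1+\cdots+m_k=n$.
\end{proposition}

\begin{proof}
Write a finite Abelian group $H$ as a product of nontrivial cyclic groups of prime power order, and let $T(H)$ be the sum of their orders. Then $T$ is additive over direct products and $T(H)\leq\Card(H)$. Moreover, $T$ does not increase on passing to a subgroup, because for each prime power $p^r>1$ the number of factors of order divisible by $p^r$ is the dimension over $\Z/p\Z$ of $\{h\in p^{r-1}H: ph=0\}$.

Now $G$ embeds in the product of the groups $H_E$ that it induces on its orbits $E$. As $H_E$ is Abelian and transitive, an element fixing one point of $E$ fixes all of them, so $\Card(H_E)=\Card(E)$. Hence $T(G)\leq\sum_E T(H_E)\leq n$, and it remains to append $n-T(G)$ trivial factors.
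\end{proof}

The second is a finite version of the description of balanced words by rotations \cite{MH40}; see also \cite[Section 2.1]{Lo}.

\begin{lemma}\label{slope}
Let $x\in\{0,1\}^\N$ be Sturmian and $n\geq1$. There is an irrational $\alpha\in(0,1)$ such that every $u\in\Fact_x(n)$ satisfies, for some $\rho\in[0,1)$ depending on $u$,
\begin{equation}\label{floor}
u_1+\cdots+u_i=\lfloor i\alpha+\rho\rfloor\qquad(0\leq i\leq n).
\end{equation}
\end{lemma}

\begin{proof}
Let $v,w$ be nonempty factors, and let $y$ be a factor of length $|v|\,|w|$ beginning with $v$. Cutting $y$ into blocks of length $|v|$, and then into blocks of length $|w|$, we get from balance that
\[
|w|\,(|v|_1-1)<|y|_1\leq|v|\,(|w|_1+1),
\qquad\text{so}\qquad
\frac{|v|_1-1}{|v|}<\frac{|w|_1+1}{|w|}.
\]
Hence there is an irrational $\alpha$ with $\bigl||v|_1-\alpha|v|\bigr|<1$ for each of the finitely many factors $v$ of length at most $n$. Taking $v=0$ and $v=1$ gives $0<\alpha<1$.

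For $u\in\Fact_x(n)$, the numbers $e_i=u_1+\cdots+u_i-i\alpha$, $0\leq i\leq n$, then differ pairwise by less than $1$. Their maximum $\rho$ satisfies $0\leq\rho-e_i<1$ for all $i$. This is \eqref{floor}, and the case $i=0$ gives $\rho\in[0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix $n$. Take $m_1,\ldots,m_k$ from Proposition~\ref{degree} applied to $G_n$, and $\alpha$ from Lemma~\ref{slope}. Put $n_j=m_1+\cdots+m_j$, with $n_0=0$, and $E_j=\{n_{j-1}+1,\ldots,n_j\}$. Place each $i\in\{1,\ldots,n\}$ at the point $i\alpha$ of the circle $\R/\Z$; these points are distinct. Let $\sigma_j$ be the $m_j$-cycle sending each element of $E_j$ to the next element of $E_j$ around the circle. The cycles are disjoint, so $G'_n=\langle\sigma_1,\ldots,\sigma_k\rangle$ is isomorphic to $G_n$, and $\epsilon(G'_n)=k$.

Let $u\in\Fact_x(n)$, with $\rho$ as in \eqref{floor}. Since $u_i=\lfloor i\alpha+\rho\rfloor-\lfloor(i-1)\alpha+\rho\rfloor$, we have $u_i=1$ exactly when the point $i\alpha$ lies in the arc $[-\rho,\alpha-\rho)$. So the positions in $E_j$ at which $u$ has a $1$ are consecutive along the cycle $\sigma_j$. Any two sets of consecutive elements of a cycle, of the same size, are carried onto each other by a power of that cycle. The powers of $\sigma_1,\ldots,\sigma_k$ can be chosen independently, so the $\sim_{G'_n}$-class of the factor $u$ is determined by its number of $1$'s in each $E_j$. By \eqref{floor}, it is therefore determined by
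\[
\bigl(\lfloor n_1\alpha+\rho\rfloor,\ \ldots,\ \lfloor n_k\alpha+\rho\rfloor\bigr).
\]
As $\rho$ runs through $[0,1)$, each of these $k$ coordinates changes at most once, so the vector takes at most $k+1$ values. Thus $p_{\omega',x}(n)\leq k+1$, and Theorem~\ref{T1} gives the opposite inequality.
\end{proof}

\begin{remark}
The construction works for any positive integers $m_1,\ldots,m_k$ with sum $n$. For $k=1$ it gives an $n$-cycle whose powers identify all factors of length $n$ with the same number of $1$'s, as in \cite[Lemma 4]{CPZ}. By the three distance theorem (see \cite{AB}), this cycle $\sigma$ has at most three values of $\sigma(i)-i$. That accounts for the $3$-interval exchanges in \cite{CPZ}, but the proof does not need it.
\end{remark}

As an illustration, take the Fibonacci word, $n=6$, $k=1$ and $\alpha=(3-\sqrt5)/2$. The positions lie around the circle in the order $3,6,1,4,2,5$. Reading the seven factors in this order gives
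\[
\begin{array}{c|ccccc|cc}
u&001001&100100&010100&010010&001010&101001&100101\\ \hline
u_3u_6u_1u_4u_2u_5&110000&001100&000110&000011&100001&111000&011100
\end{array}
\]
In the second row the $1$'s are always cyclically consecutive, so the group generated by $(3,6,1,4,2,5)$ leaves exactly two classes.

\end{document}
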